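\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb,microtype}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tot}{\operatorname{sum}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Feedback Arc Sets of Tournaments in the\\ One-Pass Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum feedback arc set problem for an $n$-vertex tournament whose arcs can be read only once.

We give a one-pass $(1+\eps)$-approximation that runs in polynomial time and near-linear space for every fixed $\eps>0$, even if arcs may be deleted. Earlier polynomial-time algorithms with near-linear space either made many passes or had ratio $5$. Our algorithm keeps $\tilde O(n/\eps^2)$ bits while reading the stream. From them it builds a second tournament in which every ordering has its true cost, up to $\eps$ times the optimum.

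We also prove that every one-pass algorithm that outputs a $(1+\eps)$-approximate ordering needs $\Omega(\min\{n/\eps^2,n^2\})$ bits, whatever its running time. The previous lower bound was $\Omega(n/\sqrt{\eps}\,)$. This determines the one-pass space complexity of the problem up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Ranking items from the outcomes of all pairwise comparisons is a basic task in voting and in learning. The outcomes form a tournament, and the standard objective is to order its vertices so that as few arcs as possible point backward. This is the feedback arc set problem in tournaments (FAST).

In the streaming model, the vertex set is known in advance and the arcs arrive in an adversarial order. In a dynamic stream an arc that is present may also be deleted, and only the final graph is promised to be a tournament. An algorithm makes one or more passes over the stream and is charged for the number of bits that it stores. The usual goal is $n\cdot\poly(\log n)$ bits, which is close to the size of the output. A $\rho$-approximation for FAST must output an ordering whose number of backward arcs is at most $\rho$ times the minimum.

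\subparagraph{Related Work}

FAST is NP-hard \cite{Alon06,C07}, and Kenyon-Mathieu and Schudy \cite{KS07} gave a polynomial-time approximation scheme for it. Coppersmith, Fleischer and Rudra \cite{CFR10} proved that sorting by in-degree gives a $5$-approximation, which can be computed in one pass.

Chakrabarti, Ghosh, McGregor and Vorotnikova \cite{CGMV20} gave a one-pass $(1+\eps)$-approximation with $\tilde O(n/\eps^2)$ bits. It tests all $n!$ orderings against a linear sketch. In polynomial time they obtained ratio $3$ with $p$ passes and $\tilde O(n^{1+1/p})$ bits. Baweja, Jia and Woodruff \cite{BJW22} improved this ratio to $1+\eps$ with the same dependence on $p$, so their scheme needs nearly logarithmically many passes to reach near-linear space. Ghosh and Kuchlous \cite{GK24} proved a one-pass lower bound of $\Omega(n/\sqrt\eps\,)$ bits.

Two questions remain. Is there an approximation scheme that has one pass, near-linear space and polynomial time all at once? To our knowledge, $5$ has been the best ratio under these three constraints. And where between $n/\sqrt\eps$ and $n/\eps^2$ does the one-pass space complexity lie?

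\subparagraph{Our Results}

We answer both questions. In one pass over a dynamic stream of a tournament $T$, with $\tilde O(n/\eps^2)$ bits and $\poly(n,1/\eps)$ time, we compute a short description of a tournament $T'$ such that the costs of every ordering in $T$ and in $T'$ differ by at most $\eps\cdot\OPT(T)$ (Corollary \ref{cor:surrogate}). The arcs of $T'$ can be regenerated at will, so any multi-pass algorithm for FAST can be run on $T'$ without reading the input again. Running the scheme of \cite{BJW22} gives a one-pass $(1+\eps)$-approximation in time $\poly(n)\cdot2^{\poly(1/\eps)}$ (Corollary \ref{cor:ptas}). That last step uses $n\cdot\poly(\log n,1/\eps)$ bits, so the memory is near-linear during the post-processing as well.

We then show that $\Omega(\min\{n/\eps^2,n^2\})$ bits are necessary, even without deletions (Corollary \ref{cor:lower}). This bound concerns algorithms that output an ordering. We do not determine the space needed only to estimate the optimal value.

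Sorting by degree also appears in the work of Chechik and Mukhtar \cite{CM19} on broadcast networks of diameter $1$. They observed that when every two vertices are adjacent, degree imbalances reveal which cuts are one-way, so that sorting by degree displays the whole reachability relation. To approximate distances, they let each vertex send one more message, computed with respect to that order. Our algorithm has a similar outline: sort by degree, and then let each vertex report on the arcs that disagree with the order. There are $O(\OPT)$ such arcs, so a small sample of them is accurate enough. Because our sketch is linear, the sample can be drawn after the order is known, without a second pass.

The remaining difficulty is that the sample is a sparse graph with large weights, whereas the known schemes rely on the input being a tournament. We therefore fit a tournament to the sample, and we do so without ever writing down an $n\times n$ matrix.

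\subparagraph{Further Related Work}

Degrees also yield one-pass algorithms for strong components and minimum cuts of tournaments \cite{GK24,GKMM26}. Subtracting a transitive tournament inside a linear sketch is the idea behind the algorithm of \cite{CGMV20}. Assadi, Khanna and Putterman \cite{AKP25} introduced the strategy of turning a sketch back into a legal input, which they call de-sparsification, for correlation clustering.

Our fitting procedure is a boosting argument of the kind used for dense model theorems \cite{TTV09}. Its subroutine combines multiplicative weights for semidefinite programs \cite{KL96}, rounding by truncation \cite{CW04}, and the idea of storing only a random sample of the semidefinite solution \cite{SNS21}. Our lower bound hides information in deviations of order $\sqrt k$ of sums of $k$ signs, as do the lower bounds for cut sketches \cite{ACK16}.

\section{Preliminaries}

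Let $T$ be a tournament on $V=\{1,\dots,n\}$. An \emph{ordering} is a bijection $\pi:V\to\{1,\dots,n\}$, and an arc $(u,v)$ is \emph{backward} in $\pi$ if $\pi(u)>\pi(v)$. We write $\cost_T(\pi)$ for the number of backward arcs and $\OPT(T)$ for its minimum. We assume that $n$ exceeds a large constant. The symbol $\log$ has base $2$, the notation $\tilde O$ hides powers of $\log n$, and ``with high probability'' means with probability at least $1-1/n$.

For a real matrix $M$, let $\tot(M)$ be the sum of its entries, let $M(S,S')$ be the sum over $S\times S'$, and let
\[
\|M\|=\max\{x^\top My \;:\; x,y\in[-1,1]^n\}.
\]
The maximum is attained at sign vectors, and hence $\|M\|\le4\max_{S,S'}|M(S,S')|$. The Euclidean length of a vector $x$ is $|x|$. We use the following published results. In the first two, $c$ is any constant and the vectors belong to $\{-2,\dots,2\}^n$.

\begin{fact}[\cite{JST11}]\label{f:sampler}
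There is a random linear sketch, stored together with its randomness in $\tilde O(1)$ bits, from which one obtains for any nonzero vector an index whose distribution is within total variation distance $n^{-c}$ of the uniform distribution on its support. Updating and decoding take polynomial time.
\end{fact}

\begin{fact}[\cite{AMS99}]\label{f:ams}
For $1/n\le\gamma<1$ there is a random linear sketch, stored together with its randomness in $\tilde O(\gamma^{-2})$ bits, that estimates $|x|^2$ within a factor of $1\pm\gamma$ with probability at least $1-n^{-c}$. Updating and decoding take polynomial time.
\end{fact}

\begin{fact}[\cite{BR94}]\label{f:br}
Let $k\ge4$ be even and let $X$ be a sum of $k$-wise independent variables with values in $[0,1]$. If $\mu=\E X$ and $a>0$, then $\Pr[|X-\mu|\ge a]\le8\left((k\mu+k^2)/a^2\right)^{k/2}$.
\end{fact}

\begin{fact}[\cite{BJW22}]\label{f:bjw}
There is a randomized $O(\log n)$-pass algorithm that outputs a $(1+\eps)$-approximation for FAST with constant probability, using $n\cdot\poly(\log n,1/\eps)$ bits and time $\poly(n)\cdot2^{\poly(1/\eps)}$.
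\end{fact}

\begin{fact}[\cite{FV83}]\label{f:fv}
There is a constant $c_0\ge1$ such that for every $m$, some $m$-vertex tournament has $|\cost(\pi)-\frac12\binom m2|\le c_0m^{3/2}$ for every ordering $\pi$.
\end{fact}

Section \ref{sec:degree} reduces the problem to approximating the backward arcs of the degree ordering in the norm $\|\cdot\|$. Section \ref{sec:sketch} samples these arcs in one pass, and Section \ref{sec:rebuild} turns the sample into a tournament. The lower bound is in Section \ref{sec:lower}.

\section{The Degree Ordering and Its Backward Arcs}\label{sec:degree}

Let $\sigma$ order the vertices by non-decreasing in-degree, with ties broken by name, and let $D=\cost_T(\sigma)$. Chechik and Mukhtar sum the degree imbalances over a set. The following lemma, which is due to \cite{CFR10}, uses the same count at a single vertex. We include the short proof.

\begin{lemma}\label{lem:five}
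$D\le5\OPT(T)$.
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal ordering. Each of the $\pi(v)-1$ vertices before $v$ either has an arc to $v$ or receives a backward arc from $v$. The other arcs into $v$ are backward. Thus $d_{in}(v)+1-\pi(v)$ is the number of backward arcs entering $v$ minus the number leaving $v$, and so $\sum_v|d_{in}(v)+1-\pi(v)|\le2\OPT(T)$.

Among all orderings, the sorted one minimizes this sum. By the triangle inequality, $\sum_v|\sigma(v)-\pi(v)|\le4\OPT(T)$. The left side bounds the number of pairs that $\sigma$ and $\pi$ order differently \cite{DG77}, and each such pair changes the cost by $1$.
\end{proof}

Let $L=\{(u,v):\sigma(u)>\sigma(v)\}$. The \emph{backward matrix} of a tournament on $V$ has a $1$ at every pair of $L$ that is one of its arcs, and $0$ elsewhere. Every $0/1$ matrix supported on $L$ is the backward matrix of exactly one tournament. Let $B$ be the backward matrix of $T$, so that $\tot(B)=D$. We now show that approximating $B$ preserves the costs of all orderings.

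\begin{lemma}\label{lem:orderings}
If $T'$ has backward matrix $B'$, then $|\cost_{T'}(\pi)-\cost_T(\pi)|\le2\lceil\log n\rceil\cdot\|B'-B\|$ for every ordering $\pi$.
\end{lemma}

\begin{proof}
Let $\Delta=B'-B$. Considering each pair of $L$ separately gives
\[
\cost_{T'}(\pi)-\cost_T(\pi)=\sum_{u\ne v}\Delta(u,v)\sgn(\pi(u)-\pi(v)).
\]
Write each $\pi(v)-1$ with $\lceil\log n\rceil$ bits, and let $V_w$ be the set of vertices whose string has prefix $w$. Grouping the pairs by their longest common prefix, the sum equals
\[
\sum_{i=0}^{\lceil\log n\rceil-1}\;\sum_{w\in\{0,1\}^i}\bigl(\Delta(V_{w1},V_{w0})-\Delta(V_{w0},V_{w1})\bigr).
\]
Fix $i$ and choose independent random signs $g_w$. The vectors $x=\sum_wg_w1_{V_{w1}}$ and $y=\sum_wg_w1_{V_{w0}}$ lie in $[-1,1]^n$, and $\E[x^\top\Delta y]=\sum_w\Delta(V_{w1},V_{w0})$. This sum therefore has absolute value at most $\|\Delta\|$. The same holds for $\sum_w\Delta(V_{w0},V_{w1})$.
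\end{proof}

\section{A One-Pass Sketch of the Backward Arcs}\label{sec:sketch}

If $\eps\le n^{-1/2}$ we can store all of $T$, so assume that $n^{-1/2}<\eps<1$. For a sufficiently large absolute constant $C$, set
\[
\gamma=\frac{\eps}{C\log^2n},\qquad s=\left\lceil\frac{C\log^3n}{\gamma^2}\right\rceil,\qquad h=\frac{s}{10\log n}.
\]

\paragraph{The Sketch.}
For each vertex $v$, let $t_v(u)$ be the number of arcs from $v$ to $u$ minus the number from $u$ to $v$. Each stream update adds $\pm1$ to one coordinate of two of these vectors. For every $v$ we maintain $d_{in}(v)$, one sketch of $t_v$ from Fact \ref{f:ams}, and $s$ sketches of $t_v$ from Fact \ref{f:sampler}, all independent. This takes $\tilde O(\eps^{-2})$ bits per vertex.

When the stream ends we compute $\sigma$. Let $t^\sigma_v(u)=\sgn(\sigma(u)-\sigma(v))$. By linearity, we can turn each sketch of $t_v$ into a sketch of $t_v-t_v^\sigma$. This vector equals $\pm2$ at $u$ if the arc between $u$ and $v$ is backward in $\sigma$, and is zero otherwise. It does not depend on our random choices.

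Let $b(v)$ be the number of backward arcs incident with $v$. We obtain an estimate $\tilde b(v)$ of $b(v)$ and, if $b(v)>0$, also $s$ independent samples of these arcs. Except on an event of probability at most $n^{-3}$, we may assume that $\tilde b(v)\in(1\pm\gamma)b(v)$ for every $v$ and that the samples are exactly uniform. We condition on the estimates from now on. Put $\tilde D=\frac12\sum_v\tilde b(v)$, so that $\tilde D\in(1\pm\gamma)D$ and $\sum_v\tilde b(v)\le4D$.

Call $v$ \emph{heavy} if $\tilde b(v)>h$, and \emph{light} otherwise. Let $H$ be the set of heavy vertices, let $L_H=L\cap(H\times H)$, and let $B_H$ be the part of $B$ supported on $L_H$. Then
\begin{equation}\label{eq:heavy}
|H|\le4D/h,\qquad\text{and if $H\ne\varnothing$ then $\gamma D\ge\gamma h/4\ge1$.}
\end{equation}

A pair of heavy vertices is \emph{owned} by its endpoint with the smaller estimate, with ties broken by name. We form a matrix $\hat B$ supported on $L_H$ as follows. Each time a heavy vertex $v$ samples an arc whose pair it owns, we add $\tilde b(v)/s$ to the entry of that arc. This matrix has at most $ns$ nonzero entries.

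\begin{lemma}\label{lem:sample}
With probability at least $1-n^{-2}$, every backward arc with a light endpoint is sampled, and $\|\hat B-B_H\|\le2\gamma D$.
\end{lemma}

\begin{proof}
A light vertex $v$ has $b(v)\le2h$. It misses a given backward arc at $v$ with probability at most $e^{-s/(2h)}\le n^{-7}$. A union bound proves the first assertion.

The expectation of $\hat B$ is $\tilde b(v)/b(v)$ at a backward arc owned by $v$, and is zero at the other pairs. Hence $\|\E\hat B-B_H\|\le\gamma D$.

To bound the deviation, let $H_j$ consist of the heavy vertices with $2^j\le\tilde b(v)<2^{j+1}$. At most $2\log n$ of these classes are nonempty. Fix one, and let $\hat B_j$ be the part of $\hat B$ owned by $H_j$. By the ownership rule, $\hat B_j$ is supported on $W\times W$, where $W=\{v:\tilde b(v)\ge2^j\}$. Note that $H_j\subseteq W$ and $2^j|W|\le4D$.

For fixed sign vectors $x,y$ on $W$, the value $x^\top\hat B_jy$ is a sum of $s|H_j|$ independent terms of absolute value at most $2^{j+1}/s$. By Hoeffding's inequality, it exceeds its mean by $a=\gamma D/(2\log n)$ with probability at most
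\[
\exp\left(-\frac{a^2s}{8\cdot4^j|H_j|}\right)\le\exp\left(-\frac{a^2s|W|}{128D^2}\right)\le\exp\left(-\frac{C|W|\log n}{512}\right).
\]
There are $4^{|W|}$ choices of $x,y$. So $\|\hat B_j-\E\hat B_j\|\le a$ with probability at least $1-n^{-4}$. Summing over the classes gives $\|\hat B-\E\hat B\|\le\gamma D$.
\end{proof}

\section{Rebuilding a Tournament in Small Space}\label{sec:rebuild}

We now replace $\hat B$ by a $0/1$ matrix that is close to $B_H$. Assume that the conclusions of Lemma \ref{lem:sample} hold. If $H=\varnothing$ then we know $T$ exactly, so assume that $H\ne\varnothing$. Real numbers are kept to $\tilde O(1)$ bits, with error an arbitrarily small inverse polynomial. The constants below leave room for these errors.

\subsection{Finding a Distinguishing Pair of Vectors}

Our first tool approximates the norm of a matrix that we cannot afford to store. Let $\kappa=500\log n$.

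\begin{lemma}\label{lem:oracle}
Let $\Delta$ be an $n\times n$ matrix with polynomially bounded entries, given by a subroutine that computes any entry. There is a randomized algorithm that uses $\tilde O(n)$ bits and polynomially many steps and calls, and returns $x,y\in[-1,1]^n$. If $\|\Delta\|\ge1$, then $x^\top\Delta y\ge\|\Delta\|/\kappa$ with probability at least $1-n^{-6}$.
\end{lemma}

Put $q=2n$ and $\nu=\|\Delta\|$. For $z=(x,y)\in\mathbb R^q$, write $\Delta[z]=x^\top\Delta y$. We begin with a relaxation in which the $q$ constraints $z_i^2\le1$ are averaged into one.

\begin{claim}\label{cl:power}
Given weights $w_i\ge1/(2q)$ with $\sum_iw_i=1$, we can find within the same resources a vector $z$ with $\sum_iw_iz_i^2=1$ and $\Delta[z]\ge\nu/2$.
\end{claim}

\begin{proof}
Let $M(u,v)=\Delta(u,v)/\sqrt{w_uw_{n+v}}$, and let $\lambda$ be its largest singular value. Let $w'$ be the total weight of the first $n$ coordinates. Substituting optimal sign vectors gives $\nu\le\lambda\sqrt{w'(1-w')}\le\lambda/2$.

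Some standard basis vector $e$ has inner product at least $n^{-1/2}$, in absolute value, with a top right singular vector. So for $\ell=\lceil\log n\rceil$ we have $|(M^\top M)^\ell e|\ge\lambda^{2\ell}n^{-1/2}$. One of these $\ell$ multiplications stretches its input by at least $\lambda^2/\sqrt2$. Normalized, that input is a unit vector $y'$ with $|My'|\ge\lambda/\sqrt2$. We find such a vector by trying all basis vectors and all iterates, and keeping the one that maximizes $|My'|$.

Set $x'=My'/|My'|$, $x_u=x'_u/\sqrt{2w_u}$ and $y_v=y'_v/\sqrt{2w_{n+v}}$. Then $z=(x,y)$ satisfies $\sum_iw_iz_i^2=1$ and $\Delta[z]=|My'|/2\ge\lambda/4\ge\nu/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:oracle}]
We perform $r=\lceil q\ln q\rceil$ rounds and store two vectors $a,\xi\in\mathbb R^q$, both initially zero. In each round we set
\[
\Phi=\sum_ie^{a_i/(2q)},\qquad w_i=\frac12\left(\frac{e^{a_i/(2q)}}{\Phi}+\frac1q\right),
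\]
and obtain $z$ from Claim \ref{cl:power}. We add $z_i^2$ to each $a_i$, and we add $gz/\sqrt r$ to $\xi$, where $g$ is a fresh random sign. The vectors $z$ do not depend on these signs.

In every round $z_i^2\le2q$ and $\sum_ie^{a_i/(2q)}z_i^2\le2\Phi$. Since $e^t\le1+2t$ on $[0,1]$, the round multiplies $\Phi$ by at most $1+2/q$. At the end, therefore,
\[
a_i\le2q(\ln q+2r/q)\le6r\quad\text{for every $i$.}
\]

The signs are independent, so $\E\Delta[\xi]\ge\nu/2$. Each $\xi_i$ is a signed sum whose squared coefficients add up to at most $6$. For $K=12\sqrt{\ln n}$, Hoeffding's inequality gives $\Pr[\max_i|\xi_i|>K]\le4n^{-11}$. By Cauchy--Schwarz we always have $|\xi_i|\le\sqrt{6r}$, and thus $|\Delta[\xi]|\le6r\nu$. The event $\max_i|\xi_i|>K$ therefore contributes at most $\nu/8$ to the expectation.

Let $\zeta=\xi/K$ if $\max_i|\xi_i|\le K$, and let $\zeta=0$ otherwise. Then $\zeta\in[-1,1]^q$ and $\E\Delta[\zeta]\ge3\nu/(8K^2)$. As $\Delta[\zeta]\le\nu$, with probability at least $1/(8K^2)$ we have $\Delta[\zeta]\ge\nu/(4K^2)\ge\nu/(400\log n)$. We repeat the procedure $O(\log^2n)$ times and return the best vector.
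\end{proof}

\subsection{Fitting a Bounded Matrix}

We next find a fractional replacement for $\hat B$. It has the form
\[
F(u,v)=\frac1{1+e^{-\theta(u,v)}}\quad\text{for $(u,v)\in L_H$,}
\]
and is zero elsewhere. Initially $\theta\equiv-2\ln n$. We repeat the following steps.
\begin{enumerate}
\item If $\tot(F)>3\tilde D$, let $x$ be the all-ones vector and let $y=-x$.
\item Otherwise, apply Lemma \ref{lem:oracle} to $\hat B-F$ to obtain $x,y$. If $x^\top(\hat B-F)y<5\gamma\tilde D$, stop.
\item Add $\eta x_uy_v$ to every $\theta(u,v)$, where $\eta=\gamma/4$.
\end{enumerate}
We store only the list of pairs $x,y$. Any entry of $F$ can be computed from this list.

\begin{lemma}\label{lem:fit}
The procedure stops after $O(\gamma^{-2}\log n)$ iterations. With probability at least $1-n^{-2}$, its output satisfies $\tot(F)\le4D$ and $\|F-B_H\|\le7\kappa\gamma D$.
\end{lemma}

\begin{proof}
Consider the potential
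\[
\Psi=\sum_{(u,v)\in L_H}\left(\ln(1+e^{\theta(u,v)})-B(u,v)\,\theta(u,v)\right).
\]
Every term is nonnegative because $B(u,v)\in\{0,1\}$. Initially $\Psi\le1+2D\ln n$.

As a function of $\theta(u,v)$, a term has first derivative $F(u,v)-B(u,v)$ and second derivative at most $F(u,v)$. During an update, $F(u,v)$ grows by a factor of at most $e^\eta\le2$. By Taylor's theorem, the update changes $\Psi$ by at most
\[
-\eta\,x^\top(B_H-F)y+\eta^2\tot(F).
\]

If Step 1 chose the vectors, then $\tot(F)\ge2D$ and $x^\top(B_H-F)y\ge\tot(F)/2$. The change is at most $-\eta\tot(F)/4\le-\gamma^2D/4$.

If Step 2 chose them, then $\tot(F)\le3\tilde D\le4D$. By Lemma \ref{lem:sample}, $x^\top(B_H-F)y\ge5\gamma\tilde D-2\gamma D\ge2\gamma D$. The change is at most $-2\eta\gamma D+4\eta^2D=-\gamma^2D/4$. This proves the bound on the number of iterations.

With probability at least $1-n^{-2}$, all calls to Lemma \ref{lem:oracle} succeed. The procedure stops in Step 2, so $\tot(F)\le4D$. Moreover, $\|\hat B-F\|\le\max\{1,5\kappa\gamma\tilde D\}\le6\kappa\gamma D$ by \eqref{eq:heavy}. Lemma \ref{lem:sample} and the triangle inequality finish the proof.
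\end{proof}

\subsection{Rounding to a Tournament}

Let $k=2(|H|+\lceil\log n\rceil)$. Choose a random polynomial of degree less than $k$ over a field of size between $n^3$ and $2n^3$. It occupies $\tilde O(n)$ bits, and it assigns to the pairs of $L_H$ values that are $k$-wise independent and uniform on an evenly spaced grid in $[0,1)$. For $(u,v)\in L_H$, let $R(u,v)=1$ if the value of $(u,v)$ is smaller than $F(u,v)$. All other entries of $R$ are zero.

\begin{lemma}\label{lem:round}
If $\tot(F)\le4D$, then $\|R-F\|\le8\gamma D$ with probability at least $1-8n^{-3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:heavy}, $k\le6|H|\log n\le24D(\log n)/h\le\gamma^2D/100$. Fix $S,S'\subseteq H$. The mean $\mu$ of $R(S,S')$ differs from $F(S,S')$ by at most $1\le\gamma D$, and so $\mu\le5D$. Consequently $k\mu+k^2\le\gamma^2D^2/8$. By Fact \ref{f:br},
\[
\Pr\bigl[|R(S,S')-\mu|\ge\gamma D\bigr]\le8\cdot8^{-k/2}\le8\cdot8^{-|H|}n^{-3}.
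\]
There are $4^{|H|}$ choices of $S,S'$. With the stated probability, all of them satisfy $|(R-F)(S,S')|\le2\gamma D$.
\end{proof}

Let $T'$ be the tournament with backward matrix $B'=(B-B_H)+R$. We know $B-B_H$ exactly by Lemma \ref{lem:sample}. Lemmas \ref{lem:fit} and \ref{lem:round} give $\|B'-B\|\le8\kappa\gamma D$. By Lemmas \ref{lem:five} and \ref{lem:orderings}, the cost of every ordering changes by at most $80\lceil\log n\rceil\kappa\gamma\OPT(T)$, which is at most $\eps\OPT(T)$ for large $C$.

We have stored $\sigma$, at most $ns$ samples, $\tilde O(\gamma^{-2})$ pairs of vectors and one polynomial. If the fitting procedure exceeds its iteration bound, we abort, so the resource bounds hold in every run. This proves our main statement.

\begin{corollary}\label{cor:surrogate}
For every $\eps\in(0,1)$ there is a randomized one-pass algorithm for dynamic streams that uses $\tilde O(n/\eps^2)$ bits and $\poly(n,1/\eps)$ time, including post-processing, and computes a description of a tournament $T'$. Any arc of $T'$ can be recovered within the same bounds. With high probability,
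\[
|\cost_{T'}(\pi)-\cost_T(\pi)|\le\eps\cdot\OPT(T)\quad\text{for every ordering $\pi$.}
\]
\end{corollary}

Now run the algorithm of Fact \ref{f:bjw} on $T'$, simulating each pass by generating the arcs one at a time. Repeat it $O(\log n)$ times and keep the ordering $\pi$ that is cheapest in $T'$. Then
\[
\cost_T(\pi)\le(1+\eps)\OPT(T')+\eps\OPT(T)\le(1+4\eps)\OPT(T).
\]
Rescaling $\eps$ gives the approximation scheme.

\begin{corollary}\label{cor:ptas}
There is a randomized one-pass algorithm for dynamic streams that outputs a $(1+\eps)$-approximation for FAST with probability $1-O(1/n)$, in time $\poly(n)\cdot2^{\poly(1/\eps)}$. It uses $\tilde O(n/\eps^2)$ bits while reading the stream and $n\cdot\poly(\log n,1/\eps)$ bits afterward.
\end{corollary}

The sketch of a vertex depends only on its own arcs. So in the Broadcast CONGEST model of \cite{CM19}, the vertices of a tournament can broadcast their sketches in $\tilde O(\eps^{-2})$ rounds. Given shared randomness, they then all compute the same $(1+\eps)$-approximate ordering, in polynomial local time for fixed $\eps$.

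\section{A Lower Bound for One-Pass Algorithms}\label{sec:lower}

We construct tournaments in which the first part of the stream encodes a sign matrix, and the second part selects one of $k$ orthogonal vectors. A good ordering must predict the signs of the inner products of that vector with the rows of the matrix.

\paragraph{The Family $\boldsymbol{F_k}$.}
Let $c_1=1600c_0^2$, and let $k$ be a power of two with $c_1\le k\le n/15$. Set $m=\lfloor k/c_1\rfloor$ and $p=4k$. Let $h_1,\dots,h_k\in\{-1,1\}^k$ be the rows of a Hadamard matrix.

A \emph{gadget} contains a set $A$ of $m$ vertices, three sets $P_0,P_1,P_2$ of $p$ vertices each, and vertices $y_i^{+1},y_i^{-1}$ for $1\le i\le k$. It depends on a vector $X_a\in\{-1,1\}^k$ for each $a\in A$, and on an index $j\in\{1,\dots,k\}$. Let $S=\{y_i^{h_j(i)}:1\le i\le k\}$, and let $S'$ consist of the other $k$ vertices of this kind. The arcs are as follows.
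\begin{itemize}
\item[--] For every $a\in A$ and every $i$, there is an arc from $y_i^{X_a(i)}$ to $a$ and an arc from $a$ to $y_i^{-X_a(i)}$.
\item[--] Every $a\in A$ has arcs to all of $P_1$ and arcs from all of $P_0\cup P_2$.
\item[--] The set $A$ spans the tournament of Fact \ref{f:fv}.
\item[--] The vertices outside $A$ span a transitive tournament in the order $S',P_0,P_1,S,P_2$, with a fixed order inside each set.
\end{itemize}

A gadget has at most $15k$ vertices. Take $\ell=\lfloor n/(15k)\rfloor$ gadgets with the same $j$, followed by the unused vertices one at a time, and direct all remaining arcs forward along this sequence. The sets $A$ together contain $r=\ell m\ge n/(60c_1)$ vertices. Their vectors form a matrix $X\in\{-1,1\}^{r\times k}$. We call the resulting tournament $T(X,j)$, and we let $F_k$ be the family of all these tournaments.

Put $Y_j(a)=\langle X_a,h_j\rangle$. In its own gadget, $a$ receives arcs from $(k+Y_j(a))/2$ vertices of $S$, and sends arcs to $(k+Y_j(a))/2$ vertices of $S'$.

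Suppose that the vertices outside $A$ appear in their transitive order. Place $a$ either between $P_0$ and $P_1$, which we denote by $z=-1$, or after $P_2$, which we denote by $z=1$. The number of backward arcs between $a$ and these vertices is then
\[
c(a,z)=p+\frac{k+Y_j(a)}2+\frac{k-zY_j(a)}2.
\]

For an arbitrary ordering $\pi$, let $z_\pi(a)=-1$ if at most half of the set $P_1$ of its gadget precedes $a$, and let $z_\pi(a)=1$ otherwise. We first show that nothing is gained by leaving the two positions above.

\begin{lemma}\label{lem:rigid}
In every ordering $\pi$, a gadget has at least $\sum_{a\in A}c(a,z_\pi(a))$ backward arcs that are not inside $A$.
\end{lemma}

\begin{proof}
Charge each backward arc with one endpoint $a\in A$ to that endpoint. For each backward arc with both endpoints outside $A$, charge $1/m$ to every $a\in A$ that lies between its endpoints in $\pi$. No arc is charged more than $1$ in total. It suffices to show that each $a$ receives at least $c(a,z_\pi(a))$.

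Fix $a$ and write $Y=Y_j(a)$. Let $x_0$ and $x_2$ be the fractions of $P_0$ and $P_2$ that follow $a$, and let $x_1$ be the fraction of $P_1$ that precedes $a$. The arcs between $a$ and $P_i$ contribute $px_i$.

First consider the arcs spanned by $\{a\}\cup S'\cup P_0$. They contribute at least $(k+Y)/2$. If $x_0>1/2$, this holds because $px_0\ge k$. Otherwise, consider an out-neighbor of $a$ in $S'$. If it precedes $a$, its arc with $a$ is backward. If it follows $a$, it has backward arcs to at least $p/2\ge m$ vertices of $P_0$ that precede $a$. In both cases it contributes at least $1$.

Next consider the arcs spanned by $\{a\}\cup P_1\cup P_2$. Since $p\ge4m$, they contribute at least $pg$, where
\[
g=x_1+x_2+4(1-x_1)(1-x_2).
\]
The function $g$ is affine in each variable. Checking corners shows that $g\ge1$ on $[0,1]^2$ and $g\ge3/2$ on $[1/2,1]^2$.

It remains to find a further charge of $(k-z_\pi(a)Y)/2$. There are three cases.
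\begin{itemize}
\item[--] If $x_1\le1/2$, then $z_\pi(a)=-1$. Each of the $(k+Y)/2$ in-neighbors of $a$ in $S$ either follows $a$, or receives backward arcs from at least $p/2$ vertices of $P_1$ that follow $a$. Each contributes at least $1$.
\item[--] If $x_1>1/2$ and $x_2\le1/2$, then $z_\pi(a)=1$. Each of the $(k-Y)/2$ out-neighbors of $a$ in $S$ either precedes $a$, or has backward arcs to at least $p/2$ vertices of $P_2$ that precede $a$. Again each contributes at least $1$.
\item[--] If $x_1,x_2>1/2$, then $pg\ge p+k$ already contains the missing amount.
\end{itemize}
The groups of arcs that we counted are disjoint, so the lemma follows.
\end{proof}

It follows that a nearly optimal ordering is correlated with the signs of the numbers $Y_j(a)$. From now on, sums over $a$ range over all gadgets.

\begin{lemma}\label{lem:signs}
Let $\eps\le1/(120\sqrt k)$. If $\pi$ is a $(1+\eps)$-approximation for $T=T(X,j)$, then
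\[
\sum_az_\pi(a)Y_j(a)\ge\sum_a|Y_j(a)|-\frac{r\sqrt k}5.
\]
\end{lemma}

\begin{proof}
List the gadgets in sequence, and put every $a$ in the cheaper of its two positions. This ordering shows that $\OPT(T)\le6rk$. Comparing it with $\pi$ by Lemma \ref{lem:rigid} and Fact \ref{f:fv} gives
\[
6\eps rk\ge\cost_T(\pi)-\OPT(T)\ge\frac12\sum_a\bigl(|Y_j(a)|-z_\pi(a)Y_j(a)\bigr)-2c_0\ell m^{3/2}.
\]
By our choice of parameters, $12\eps rk$ and $4c_0\ell m^{3/2}=4c_0r\sqrt m$ are each at most $r\sqrt k/10$.
\end{proof}

We now show that one memory state cannot make good predictions for many indices $j$ unless it is large.

\begin{lemma}\label{lem:space}
Let $\eps\le1/(120\sqrt k)$. Suppose that a randomized one-pass algorithm has at most $2^M$ memory states, and outputs a $(1+\eps)$-approximation with probability at least $2/3$ on every insertion-only stream of a tournament in $F_k$. Then $M\ge kr/72-k$.
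\end{lemma}

\begin{proof}
We give the algorithm free access to its random string. Choose $X$ uniformly at random. The stream first presents the arcs given by the first rule of the construction, which depend only on $X$. It then presents the other arcs, which depend only on $j$.

Let $\pi_j$ be the output for index $j$. It is determined by $j$, the random string, and the memory state after the first part. Let $J$ be the set of indices for which $\pi_j$ is a $(1+\eps)$-approximation. Define an $r\times k$ matrix $Z$ whose rows are
\[
Z_a=\sum_{j\in J}z_{\pi_j}(a)\,h_j.
\]

Each $Y_j(a)$ is a sum of $k$ independent signs, so its second moment is $k$ and its fourth moment is at most $3k^2$. H\"older's inequality gives $\E|Y_j(a)|\ge\sqrt{k/3}$. For every fixed $X$ and $j$ we have $\Pr[j\in J]\ge2/3$. Hence, by Lemma \ref{lem:signs},
\[
\E\langle X,Z\rangle=\E\sum_{j\in J}\sum_az_{\pi_j}(a)Y_j(a)\ge kr\left(\frac23\sqrt{\frac k3}-\frac{\sqrt k}5\right)\ge\frac{rk^{3/2}}6.
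\]

Now fix the random string. The matrix $Z$ is determined by the memory state and by $J$, so it belongs to a fixed collection of at most $2^{M+k}$ matrices. The vectors $h_j$ are orthogonal, so in each of these matrices the squares of the entries sum to at most $rk^2$. The inner product of $X$ with any one of them is therefore subgaussian with variance proxy $rk^2$. The standard bound on the maximum of subgaussian variables gives
\[
\E\langle X,Z\rangle\le\sqrt{2rk^2\ln2^{M+k}}\le k\sqrt{2r(M+k)}.
\]
This remains true after averaging over the random string. Comparing the two estimates gives $M+k\ge kr/72$.
\end{proof}

Finally, let $k$ be the largest power of two that is at most $\min\{(120\eps)^{-2},n/15\}$. It is at least $c_1$ when $\eps$ is small enough and $n$ is large enough. Since $r\ge n/(60c_1)$, Lemma \ref{lem:space} gives $M=\Omega(nk)$.

\begin{corollary}\label{cor:lower}
There is a constant $\eps_0>0$ such that for every $0<\eps\le\eps_0$, a randomized one-pass algorithm that outputs a $(1+\eps)$-approximation for FAST with probability at least $2/3$ needs $\Omega(\min\{n/\eps^2,n^2\})$ bits. This holds for insertion-only streams and unbounded running time.
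\end{corollary}

\end{document}
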